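\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dhef}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Bean's postulate in three dimensions]{A proof of Bean's postulate for three-dimensional anisotropic hard superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hard superconductors, Bean's model, curl constraint, bang-bang principle, blow-up, obstacle problem}
\subjclass[2020]{Primary 35Q60; Secondary 35R35, 49J30, 82D55}

\begin{abstract}
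We study the eddy current problem for a three-dimensional hard superconductor whose current density is confined to a smooth, uniformly convex set $\Delta$. We prove that, at every time, the current density lies on $\partial\Delta$ almost everywhere in the region reached by the variations of the magnetic field, and keeps its initial value elsewhere. For an isotropic sample cooled in zero field this is Bean's postulate $|J|\in\{0,J_c\}$.

The shape of the sample is arbitrary, and no symmetry or monotonicity is required of the applied field.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field enters a type--II superconductor in the form of vortices. In a hard superconductor the vortices are pinned by defects, and they move only when the current density $J$ reaches a threshold. The macroscopic theory of these materials goes back to Bean \cite{Bean}, who postulated that a sample cooled in zero field splits at each time into two parts. In the penetrated region $|J|$ equals a critical value $J_c$, and in the remaining core $J=0$. For an anisotropic material the ball $\{|J|\le J_c\}$ is replaced by a convex body $\Delta$, and the postulate reads
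\begin{equation}\label{f:bean}
J\in\partial\Delta\quad\text{in the penetrated region},\qquad J=0\quad\text{elsewhere}.
\end{equation}

Except in very symmetric situations, \eqref{f:bean} does not determine the currents. The model in use today, due to Bossavit \cite{Bos}, Prigozhin \cite{Pri} and Bad\'\i a and L\'opez \cite{BLa}, consists of the eddy current equations and of the constitutive law
\begin{equation}\label{f:law}
J\in\Delta,\qquad E\in\partial I_\Delta(J),
\end{equation}
where $E$ is the electric field and $\partial I_\Delta(J)$ is the normal cone to $\Delta$ at $J$. This gives a well posed variational inequality, which is also the limit of power law models (see \cite{BaPr,CM,YLZ}, and \cite{RS} for a survey). However, \eqref{f:law} allows every subcritical current. Whether its solutions satisfy \eqref{f:bean} is therefore the question whether the variational model describes a critical state in Bean's sense at all.

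The answer does not follow from the constitutive law alone. A thin film obeys the same law, and it carries subcritical sheet currents \cite{BI}. In a bulk sample $E$ vanishes where $J$ is subcritical, so that the magnetic field is stationary in any open subcritical region. But this does not prevent such a region from \emph{growing}. Nor is it enough to argue on time discretizations, for which Bad\'\i a and L\'opez \cite{BLb} proposed an optimal control argument. Indeed \eqref{f:bean} is not convex, and a fine mixture of critical currents is subcritical in the weak limit.

Positive answers are available when the problem is scalar. For a long cylinder in an axial field, \eqref{f:bean} can be read from the explicit solutions of Barrett and Prigozhin \cite{BaPr} and, in the anisotropic case, of Crasta and Malusa \cite{CM}, whose paper is our starting point. For an isotropic cylinder in a transverse field one obtains a problem of Hele--Shaw type, and \eqref{f:bean} is the analogue of the nonincrease of the mushy region in the Stefan problem, proved by G\"otz and Zaltzman \cite{GZ}. In three dimensions we have no explicit solution, comparison principle or $L^1$ contraction at our disposal. Already in a rectangular prism the computed current lines are not planar \cite{PK}. To our knowledge \eqref{f:bean} has not been proved in this setting, even for isotropic materials.

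In this paper we prove \eqref{f:bean} for every bounded sample, every history of the applied field with square integrable time derivative, and every $\Delta$ of class $C^2$ with positive curvatures. More generally, for arbitrary initial data, we show that a subcritical current can only be found where the magnetic field has never changed. The result covers both the boundary condition used in \cite{CM} and the full problem, in which the sample is coupled to the surrounding vacuum. It is stated in Section~\ref{s:phys} as Theorem~\ref{t:main}.

The plan of the proof is the following. In Section~\ref{s:local} we introduce a class of local solutions which is closed under blow-up. The dissipation is regarded as a measure on time, space and the \emph{phase} $\xi\in\partial\Delta$ of the current. In Section~\ref{s:diss} we show that the Laplacian of the dissipation in the planes orthogonal to $E$ fails to be a measure by less than a logarithm. In Section~\ref{s:blow} we assume that the theorem is false, and we use two blow-ups to produce an entire solution in which a subcritical region invades the whole space, and in which this Laplacian has a product form. In Section~\ref{s:rigid} we show that each phase of such a solution solves the obstacle problem in parallel planes. A third blow-up makes the front flat, and a flat front can only move in the opposite direction. Section~\ref{s:rem} contains some consequences.

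Several tools are adapted from other fields. The weighted estimates on $DJ$ are modelled on those of De Pascale, Evans and Pratelli \cite{DEP} for the transport density, and on the regularity by duality described in \cite{San}. Blowing up so that a defect measure becomes a product is an idea of De Lellis, Otto and Westdickenberg \cite{DOW}. The passage to an obstacle problem by integration in time is the classical Baiocchi--Duvaut transformation.

\section{Notation and preliminaries}

We write $D$, $D^2$ and $\nabla^2$ for the gradient, the Hessian and the Laplacian in the space variables. The characteristic function of a set $X$ is $\chi_X$, and $f_\eps(x)$ is the mean value of $f$ on the ball $B_\eps(x)$.

Throughout the paper $\Delta\subset\R^3$ is a compact convex set with $0\in\inte\Delta$, whose boundary is of class $C^2$ and has strictly positive principal curvatures. Its gauge function is $\rho(z)=\inf\{t\ge0\colon z\in t\Delta\}$. The Hessian of $\rho^2$ is bounded and uniformly positive definite in $\R^3\setminus\{0\}$. For $\xi\in\partial\Delta$ we set $N=N(\xi)=D\rho(\xi)$. Then $N(\xi)\cdot\xi=1$, and there is $c>0$ such that
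\begin{equation}\label{f:conv}
1-N(\xi)\cdot z\ge1-\rho(z),\qquad 1-N(\xi)\cdot z\ge c|z-\xi|^2\qquad\forall z\in\Delta .
\end{equation}
We also define
\[
\Pi(\xi)=|N|^2\,\mathrm{Id}-N\otimes N,\qquad L_\xi\varphi=\Pi(\xi):D^2\varphi .
\]
Thus $L_\xi$ is $|N|^2$ times the Laplacian in the planes orthogonal to $N(\xi)$. For fixed $\xi$,
\begin{equation}\label{f:cc}
N\cdot\curl\curl(\varphi N)=-L_\xi\varphi .
\end{equation}

We shall use the following standard facts.
\begin{itemize}
\item[(P1)] If $\dive V=0$ and $\curl V\in L^\infty$ in a ball $B$, then $V\in W^{1,q}_\loc(B)$ for every $q<\infty$. The local norms are bounded in terms of $\|\curl V\|_\infty$ and of the norm of $V$ in the dual of $C^1_c(B)$. Indeed, $V$ differs by a harmonic field from the curl of the Newtonian potential of $\chi_B\curl V$. In particular $V$ is continuous and differentiable a.e.
\item[(P2)] The gradient of a Sobolev function vanishes a.e.\ on each of its level sets.
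\item[(P3)] If $M\ge0$ is a Radon measure on $\R^3$ and $L_\xi M\le0$, then $\curl(MN(\xi))=0$. Indeed, nonnegative superharmonic functions in $\R^2$ are constant, so every mollification of $M$ is constant on the planes orthogonal to $N(\xi)$.
\end{itemize}
We shall also need Caffarelli's theorem on global solutions of the obstacle problem (see \cite{Caf} or \cite[Chapter~5]{PSU}).

\begin{theorem}\label{t:caf}
If $v\ge0$ is continuous and $\nabla^2v=\chi_{\{v>0\}}$ in $\R^2$, then the set $\{v=0\}$ is convex (possibly empty).
\end{theorem}

\section{The physical setting}\label{s:phys}

The superconductor occupies a bounded open set $A\subset\R^3$. With the permeability normalized to one, the fields satisfy
\[
\partial_tH+\curl E=0,\qquad J=\curl H,\qquad\dive H=0\qquad\text{in }A,
\]
together with \eqref{f:law}. To describe the coupling with the exterior we fix an open set $O\supseteq A$ and a closed subspace $\mathcal V$ of the Hilbert space $\{V\in L^2(O,\R^3)\colon\curl V\in L^2(A,\R^3)\}$, with $C^\infty_c(A,\R^3)\subset\mathcal V$. There are two main examples.
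\begin{itemize}
\item[(a)] $O=A$ and $\mathcal V=H_0(\curl;A)$. The tangential component of $H$ on $\partial A$ is that of the applied field, as in \cite{CM}.
\item[(b)] $O=\R^3$ and $\mathcal V=\{V\in H(\curl;\R^3)\colon\curl V=0\text{ a.e.\ outside }A\}$. The sample lies in vacuum, in the field of external coils, as in \cite{Bos,Pri}.
\end{itemize}
The set $\mathcal K=\{V\in\mathcal V\colon\curl V\in\Delta\text{ a.e.\ in }A\}$ is closed and convex in $L^2(O,\R^3)$. The applied field $H_s$ and the initial induced field $U_0$ are assumed to satisfy
\begin{equation}\label{f:data}
\begin{gathered}
H_s\in W^{1,2}(0,T;L^2(O,\R^3)),\qquad\curl H_s(t)=0\ \text{in }A,\\
U_0\in\mathcal K,\qquad\dive(H_s(0)+U_0)=0\ \text{in }A .
\end{gathered}
\end{equation}
By \cite[Thm.~3.6]{Bre} there is a unique $U\in W^{1,2}(0,T;L^2(O,\R^3))$ with values in $\mathcal K$ such that $U(0)=U_0$ and $H=H_s+U$ satisfies
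\begin{equation}\label{f:VI}
\int_O\partial_tH\cdot(V-U(t))\,dx\ge0\qquad\forall V\in\mathcal K,\ \text{for a.e.\ }t .
\end{equation}
In case (a), the implicit Euler scheme for \eqref{f:VI} is the least action principle of \cite{BLa} studied in \cite{CM}. Choosing $V=U(t)\pm D\varphi$ with $\varphi\in C^\infty_c(A)$, we find $\dive H(t)=0$ in $A$. Hence, by (P1), $H$ is continuous on $[0,T]\times A$, and the \emph{penetrated region}
\[
P(t)=\{x\in A\colon H(s,x)\ne H(0,x)\ \text{for some }s\in[0,t]\}
\]
is an open set.

\begin{theorem}\label{t:main}
Assume \eqref{f:data}, let $H$ solve \eqref{f:VI}, and let $J=\curl H$. Then, for every $t\in[0,T]$,
\[
J(t)\in\partial\Delta\quad\text{a.e.\ in }P(t),\qquad J(t)=J(0)\quad\text{a.e.\ in }A\setminus P(t).
\]
In particular, if $J(0)=0$, then $J(t)\in\{0\}\cup\partial\Delta$ a.e.\ in $A$.
\end{theorem}

The second assertion follows from (P2). The next four sections are devoted to the first one, which it is enough to prove for $t=T$.

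\section{Local solutions}\label{s:local}

By \eqref{f:law}, $E$ is equal to $N(J)$ times the dissipation $E\cdot J$. Under blow-up the dissipation may concentrate, so we record it as a measure $m$ in the variables $(t,x,\xi)$. We omit the factor $\partial\Delta$ from the notation, and write $m(I\times K)$ for $m(I\times K\times\partial\Delta)$. In integrals with respect to $m$, $N$ stands for $N(\xi)$.

\begin{dhef}\label{d:loc}
Let $\Omega\subset\R^3$ be open. A \emph{local solution} in $[0,b]\times\Omega$ is a pair $(H,m)$, where $H\in C([0,b]\times\Omega,\R^3)$ and $m\ge0$ is a Radon measure on $[0,b]\times\Omega\times\partial\Delta$ vanishing on each time slice, such that
\begin{itemize}
\item[(i)] $\dive H(t)=0$ and $J(t):=\curl H(t)\in\Delta$ a.e., for every $t$;
\item[(ii)] for $s<t$ and $V\in C^1_c(\Omega,\R^3)$,
\[
\int(H(s)-H(t))\cdot V\,dx=\int_{[s,t]\times\Omega}N\cdot\curl V\,dm;
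\]
\item[(iii)] $\int_{[0,b]\times K}(1-N\cdot J_\eps)\,dm\to0$ as $\eps\to0$, for every compact $K\subset\Omega$.
\end{itemize}
\end{dhef}

The integrand in (iii) is nonnegative by \eqref{f:conv}. We first rewrite (iii) as an energy balance.

\begin{lemma}\label{l:energy}
If the other requirements of Definition~\ref{d:loc} hold, then {\rm(iii)} is equivalent to
\begin{equation}\label{f:energy}
\int\big(\zeta^2+N\cdot(D\zeta^2\times H)\big)\,dm+\frac12\int\zeta^2\big(|H(b)|^2-|H(0)|^2\big)\,dx=0\qquad\forall\zeta\in C^\infty_c(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The map $t\mapsto V(t)=\zeta(\zeta H(t))_\eps$ is continuous with values in $C^1_c$. Set $Q(t)=\int H(t)\cdot V(t)$. By symmetry, $Q(t)-Q(s)=\int(H(t)-H(s))\cdot(V(t)+V(s))$. Using (ii) on finer and finer partitions of $[0,b]$ we get
\begin{equation}\label{f:chain}
Q(0)-Q(b)=2\int N\cdot\curl V\,dm .
\end{equation}
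As $\eps\to0$, $\curl V=\zeta^2J_\eps+D\zeta^2\times H+o(1)$ uniformly. Hence the left-hand side of \eqref{f:energy} is the limit of $\int\zeta^2(1-N\cdot J_\eps)\,dm$.
\end{proof}

The convergence in (iii) improves automatically to a quadratic rate.

\begin{prop}\label{p:excess}
Let $(H,m)$ be a local solution and let $e_\eps=\eps^{-2}(1-N\cdot J_\eps)$. For every compact $K\subset\Omega$, the integral $\int_{[0,b]\times K}e_\eps\,dm$ is bounded as $\eps\to0$.
\end{prop}

\begin{proof}
Fix $0\le\zeta\in C^\infty_c(\Omega)$ and a small $\eps_0\le1$, and set $F(\eps)=\int\zeta^2e_\eps\,dm$. For $0<\eta<\eps<\eps_0$ let $\Gamma\in C^{1,1}(\R^3)$ be the radial function, vanishing outside $B_\eps$, such that
\[
\nabla^2\Gamma=\eps^{-2}\big(|B_\eps|^{-1}\chi_{B_\eps}-|B_\eta|^{-1}\chi_{B_\eta}\big).
\]
Then $|D\Gamma(z)|\le\eps^{-2}|z|^{-2}$ and $\|\Gamma\|_{L^1}\le C$. Let $W=\Gamma*(\zeta J)$, which is bounded uniformly in $\eps$ and $\eta$. Since $J$ is weakly$^*$ continuous in time, $W$ is continuous in time with values in $C^2$. The argument giving \eqref{f:chain}, applied to $\int\zeta J\cdot W$, yields
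\begin{equation}\label{f:ex1}
\int N\cdot\curl\curl(\zeta W)\,dm\le C .
\end{equation}

Set $q(t,x,\xi)=\int|D\Gamma(z)|\,|J(t,x-z)-\xi|\,dz$. Writing $J=(J-\xi)+\xi$ and using $\dive W=\Gamma*(D\zeta\cdot J)$, we find $|DW|\le C(\zeta q+1)$ and $|D\dive W|\le C(q+1)$. Therefore
\[
N\cdot\curl\curl(\zeta W)\ge-\zeta N\cdot\nabla^2W-C(\zeta q+1).
\]
By \eqref{f:conv}, the mean value of $|J(t)-\xi|$ on $B_r(x)$ is at most $Cre_r^{1/2}$. An integration by parts in the radial variable gives
\[
q\le Ce_\eps^{1/2}+C\int_0^1a\,e_{a\eps}^{1/2}\,da .
\]
Moreover, since $\eps e_\eps\le Ce_\eps^{1/2}$,
\begin{align*}
-\zeta N\cdot\nabla^2W&=\zeta\eps^{-2}\big[(\zeta(1-N\cdot J))_\eps-(\zeta(1-N\cdot J))_\eta+\zeta_\eta-\zeta_\eps\big]\\
&\ge\zeta^2e_\eps-C\zeta e_\eps^{1/2}-C\eps^{-2}(1-N\cdot J_\eta)-C .
\end{align*}
We insert these bounds in \eqref{f:ex1}, where only $\spt\zeta$ contributes, and let $\eta\to0$ using (iii). This gives
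\[
F(\eps)\le C+CF(\eps)^{1/2}+C\int_0^1aF(a\eps)^{1/2}\,da .
\]
The numbers $F_\alpha=\sup_{\eps<\eps_0}\eps^\alpha F(\eps)$ thus satisfy $F_{\alpha/2}\le C+CF_\alpha^{1/2}$ for $0<\alpha\le2$, with $C$ independent of $\alpha$. Since $F_2<\infty$, they are bounded along $\alpha=2^{-i}$. Hence $F$ is bounded.
\end{proof}

\section{An equation for the dissipation}\label{s:diss}

Suppose that the current is equal to a constant $\xi\in\partial\Delta$ in some region of space-time. Then $\curl\curl E=0$ there, and by \eqref{f:cc} the dissipation is annihilated by $L_\xi$. The next result is what remains of this fact in general. The essential point is the bound $o(j)$.

\begin{prop}\label{p:jacobi}
Let $H$ solve \eqref{f:VI}. There is a measure $m$ such that $(H,m)$ is a local solution in $[0,T]\times A$, with the following property. Let $A'\Subset A$ be open. There is a function $\omega=\omega(t,x)\ge0$, square integrable with respect to $m$ on $(0,T)\times A'$, such that for every polynomial $\psi$ and every integer $j\ge1$
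\begin{equation}\label{f:jacobi}
\int\psi(\xi)L_\xi\varphi\,dm=\int\varphi\,d\sigma_j+\int D\varphi\cdot dY_j+\iint Z_j:D^2\varphi\,dx\,dt
\end{equation}
for all $\varphi\in C^\infty_c((0,T)\times A')$. Here $\sigma_j$ and $Y_j$ are finite measures on $(0,T)\times A'$, $Z_j$ is a bounded matrix field, and
\[
|Y_j|\le C_\psi\,\omega\,m,\qquad|Z_j|\le C_\psi2^{-j},\qquad\lim_{j\to\infty}\frac{\|\sigma_j\|}{j}=0,
\]
where $\|\cdot\|$ denotes the total variation.
\end{prop}

\begin{proof}
\emph{Step 1: approximation.} Let $a_k(r)=r/k+k(r-1)^+$. The map $z\mapsto a_k(\rho(z))D\rho(z)$ is Lipschitz continuous and strongly monotone. It is the gradient of a convex function $\Psi_k\ge0$ with $\Psi_k\le1/(2k)$ on $\Delta$. By \cite[Thm.~3.6]{Bre} there is $H_k=H_s+U_k$, with $U_k(t)\in\mathcal V$ and $U_k(0)=U_0$, such that
\begin{equation}\label{f:appr}
\int_O\partial_tH_k\cdot V+\int_AE_k\cdot\curl V=0\qquad\forall V\in\mathcal V,\ \text{for a.e.\ }t,
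\end{equation}
and $\partial_tH_k$ is bounded in $L^2((0,T)\times O)$. Here
\[
J_k=\curl H_k,\quad\rho_k=\rho(J_k),\quad\xi_k=J_k/\rho_k,\quad m_k=a_k(\rho_k),\quad N_k=N(\xi_k),\quad E_k=m_kN_k,
\]
and $\xi_k\in\partial\Delta$ is arbitrary where $J_k=0$. In $A$ we have $\dive H_k=0$, and $f_k:=\curl E_k=-\partial_tH_k$ is bounded in $L^2$. The choice $V=U_k$ shows that $\int_Am_k\rho_k$, and hence $\int_Am_k$, is bounded in $L^2(0,T)$. In particular $(\rho_k-1)^+\to0$ in $L^2$, so that the weak limit points of $(U_k)$ take values in $\mathcal K$. The choice $V=U_k-U$ gives
\[
\frac12\|U_k(t)-U(t)\|_{L^2}^2+\int_0^t\!\!\int_A\big[m_k(\rho_k-1)+m_k(1-N_k\cdot J)\big]=-\int_0^t\!\!\int_O\partial_tH\cdot(U_k-U).
\]
By \eqref{f:VI} the upper limit of the right-hand side is nonpositive, while $m_k(\rho_k-1)\ge-1/k$. Therefore $H_k(t)\to H(t)$ in $L^2$ for every $t$, and $\iint m_k(1-N_k\cdot J)\to0$.

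Let $m$ be a weak$^*$ limit of a subsequence of $m_k\,\delta_{\xi_k}\,dt\,dx$. It vanishes on time slices, and (i), (ii) of Definition~\ref{d:loc} hold. Taking $V=\zeta^2H$ in \eqref{f:appr}, integrating in time and letting $k\to\infty$, we get \eqref{f:energy}. So $(H,m)$ is a local solution.

In Steps 2 and 3 we drop the index $k$. We fix $\zeta\in C^\infty_c(A)$ with $0\le\zeta\le1$ and $\zeta=1$ on $A'$. Constants do not depend on $k$ or $j$.

\emph{Step 2: a weighted estimate.} For fixed $k$ we have $H\in L^2(0,T;W^{1,2}_\loc)$ and $H(0)\in W^{1,2}_\loc$. If a prime denotes a difference quotient in space, \eqref{f:appr} gives
\[
\frac12\frac{d}{dt}\int\zeta^2|H'|^2+\int\zeta^2E'\cdot J'=-\int E'\cdot(D\zeta^2\times H').
\]
This holds for any cut-off function. Since $E$ is a Lipschitz and strongly monotone function of $J$, it follows that $J,E\in L^2(0,T;W^{1,2}_\loc)$. As $\partial_tJ=-\curl f$, mollification in space shows that
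\begin{equation}\label{f:entropy}
\Big[\int\varphi\,\beta(J)\,dx\Big]_0^T=\iint\partial_t\varphi\,\beta(J)-\iint f\cdot\curl\big(\varphi D\beta(J)\big)
\end{equation}
whenever $D\beta$ is Lipschitz continuous and $\varphi\in C^\infty_c([0,T]\times A)$.

Take $\beta(z)=|z|^2/2$ and $\varphi=\zeta^2$. We use the identity
\[
\int\curl E\cdot\curl V=\int(DE:DV-\dive E\,\dive V)
\]
with $V=\zeta^2J$, so that $\dive V=D\zeta^2\cdot J$. Integrating by parts the terms that contain $D\zeta^2$, we obtain
\[
\iint\zeta^2DE:DJ\le C+C\iint m\,(\zeta|DJ|+\rho).
\]
On the other hand,
\[
DE:DJ=a_k'(\rho)\,|D(\rho(J))|^2+m\sum_iD^2\rho(J)\,\partial_iJ\cdot\partial_iJ\ge c\,\frac m\rho\,|DJ|^2,
\]
because $a_k'(r)\ge a_k(r)/r$. Since $\iint m\rho\le C$, Young's inequality gives
\begin{equation}\label{f:weighted}
\iint\zeta^2\,\frac m\rho\,|DJ|^2+\iint_{\{\rho>1\}}\zeta^2\big(k|D(\rho(J))|^2+m|D\xi|^2\big)\le C .
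\end{equation}

\emph{Step 3: the level sets of the dissipation.} Let $k>2^j$ and $I_j=(2^{-j},2^{1-j}]$. Define $g$ and $G$ by $g'=2^j\chi_{I_j}$, $G'=g$ and $g(0)=G(0)=0$. Then $0\le g\le1$, $mg'(m)\le2$ and $|m-G(m)|\le2^{1-j}$. Also $g(m)=G(m)=0$ unless $\rho>1$. Where $\rho>1$ we have $f=Dm\times N+m\curl N$, and hence
\[
f\cdot(D\varphi\times N)=\Pi(\xi)Dm\cdot D\varphi+m\curl N\cdot(D\varphi\times N).
\]
Writing $\psi=\psi(\xi)$ and $g=g(m)$, an integration by parts gives
\begin{equation}\label{f:id}
\iint f\cdot\curl(\varphi g\psi N)=\iint\big(\varphi\,\sigma+Y\cdot D\varphi-G(m)\,\psi L_\xi\varphi\big),
\end{equation}
where $\sigma$ and $Y$ do not depend on $\varphi$, and
\[
\sigma=g'(m)\,\psi\,f\cdot(f-m\curl N)+g\,f\cdot\curl(\psi N),\qquad|Y|\le C_\psi\,m|D\xi|\chi_{\{\rho>1\}} .
\]
Notice that
\begin{equation}\label{f:sigma}
\big|\sigma-g'(m)\psi|f|^2\big|\le C_\psi|f||D\xi|\chi_{\{m>2^{-j}\}} .
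\end{equation}
Set
\[
S_j=1+\iint_{\{m>2^{-j}\}}\zeta^2|f||D\xi|,\qquad d_j=\iint_{\{m\in I_j\}}\zeta^2m|D\xi|^2 .
\]
By \eqref{f:weighted} and the $L^2$ bound on $f$, we have $S_0\le C$ and $\sum_{i\le j}d_i\le C$.

Let $\gamma(r)=\int_0^rg(a_k(r'))\,dr'$, so that $0\le\gamma(r)\le(r-1)^+$. We use \eqref{f:entropy} with $\beta=\gamma\circ\rho$ and $\varphi=\zeta^2$. Since $D\beta(J)=gN$ and $\beta(J(0))=0$, the left-hand side of \eqref{f:id} is nonpositive for $\psi=1$ and $\varphi=\zeta^2$. Therefore $\iint\zeta^2\sigma\le C$ when $\psi=1$, and \eqref{f:sigma} gives
\begin{equation}\label{f:level}
2^j\iint_{\{m\in I_j\}}\zeta^2|f|^2\le CS_j .
\end{equation}
By the Cauchy--Schwarz inequality, $S_j-S_{j-1}\le C(S_jd_j)^{1/2}$. Hence $S_j^{1/2}-S_{j-1}^{1/2}\le Cd_j^{1/2}$. For a general $\psi$, \eqref{f:sigma} and \eqref{f:level} now yield
\begin{equation}\label{f:oj}
\iint\zeta^2|\sigma|\le C_\psi S_j\le C_\psi\Big(1+\sum_{i=1}^jd_i^{1/2}\Big)^2 .
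\end{equation}

\emph{Step 4: passage to the limit.} Let $\tilde\psi(z)=\psi(z/\rho(z))$ and $\beta=(\gamma\circ\rho)\tilde\psi$. Then
\[
D\beta(J_k)=g(m_k)\psi(\xi_k)N_k+X_k,\qquad X_k=\gamma(\rho_k)D\tilde\psi(J_k).
\]
We have $|\beta(J_k)|+|X_k|\le C_\psi(\rho_k-1)^+$ and
\[
|DX_k|^2\le C_\psi\chi_{\{\rho_k>1\}}\Big(|D\rho_k|^2+\frac{m_k}{k\rho_k}|DJ_k|^2\Big).
\]
By \eqref{f:weighted}, $X_k\to0$ in $L^2(0,T;W^{1,2}(A'))$. So \eqref{f:entropy} shows that the left-hand side of \eqref{f:id} tends to $0$ as $k\to\infty$, for every $\varphi\in C^\infty_c((0,T)\times A')$.

Along a further subsequence, let $\sigma_j$, $Y_j$ and $Z_j$ be the weak$^*$ limits of $\sigma$, $Y$ and $(m_k-G(m_k))\psi(\xi_k)\Pi(\xi_k)$. Then \eqref{f:jacobi} holds. We may assume that $m_k|D\xi_k|\chi_{\{\rho_k>1\}}$ converges to a measure $Y^*$ on $(0,T)\times A'$. By \eqref{f:weighted}, $|\int\varphi\,dY^*|\le C\|\varphi\|_{L^2(m)}$ for $\varphi\in C_c$, so that $Y^*=\omega m$ with $\omega\in L^2(m)$. Finally, we may assume that each $d_i$ converges as $k\to\infty$. The limits $\bar d_i$ are summable, whence $\sum_{i\le j}\bar d_i^{\,1/2}=o(j^{1/2})$. By \eqref{f:oj}, $\|\sigma_j\|=o(j)$.
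\end{proof}

\section{The blow-up}\label{s:blow}

\begin{dhef}
A \emph{receding solution} is a local solution in $[0,1]\times\R^3$ such that $m\ne0$ and $J(1)$ is equal to a constant $J_*\in\inte\Delta$. We then set $\delta=1-\rho(J_*)>0$.
\end{dhef}

By (iii) and \eqref{f:conv}, $m$ vanishes on every time interval in which $\rho(J)\le1-\delta$ a.e.\ in $\R^3$. In particular, the field $H$ of a receding solution is not constant in time. We also notice that, by (ii) and the continuity of $H$, every local solution satisfies
\begin{equation}\label{f:r4}
H(s,x)\ne H(t,x)\quad\Longrightarrow\quad\liminf_{r\to0}r^{-4}m([s,t]\times B_r(x))>0 .
\end{equation}

The equations do not depend on the time parametrization. Given a local solution in $[0,b]\times\Omega$, a point $x_0$, radii $r_n$ and increasing homeomorphisms $\theta_n\colon[0,1]\to[t_n,b]$, we thus obtain local solutions $(H_n,m_n)$ by setting
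\begin{equation}\label{f:resc}
\begin{gathered}
H_n(s,y)=r_n^{-1}\big(H(\theta_n(s),x_0+r_ny)-H(b,x_0)\big),\\
m_n(I\times K\times\Xi)=r_n^{-5}\,m\big(\theta_n(I)\times(x_0+r_nK)\times\Xi\big).
\end{gathered}
\end{equation}
Their currents are $J_n(s,y)=J(\theta_n(s),x_0+r_ny)$.

\begin{lemma}\label{l:blow}
Let $(H,m)$ be a local solution in $[0,b]\times\Omega$, and let $r_n\to0$. Let $\Theta$ be the set of points $x$ such that $\rho(J(b,x))<1$ and $H(\cdot,x)$ is not constant. For a.e.\ $x_0\in\Theta$ there are a subsequence and maps $\theta_n$ such that, for every $R$ and all large $n$,
\begin{equation}\label{f:lip}
m_n([s,s']\times B_R)\le C_R(s'-s),\qquad0\le s<s'\le1,
\end{equation}
and $(H_n,m_n)$ converges to a receding solution with $J_*=J(b,x_0)$. The convergence is locally uniform for $H_n$ and weak$^*$ for $m_n$.
\end{lemma}

\begin{proof}
Fix a compact set $K\subset\Theta$ and a small $d>0$, and write $r=r_n$. By Proposition~\ref{p:excess} and Fubini's theorem, the functions
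\[
q_n(x)=\sum_{R=1,2,4,\dots;\ Rr\le d}R^{-4}r^{-3}\int_{[0,b]\times B_{Rr}(x)}e_{2Rr}\,dm
\]
are bounded in $L^1(K)$. By Fatou's lemma, for a.e.\ $x_0\in K$ the sequence $q_n(x_0)$ has a bounded subsequence, to which we pass. We may assume that $x_0$ is a Lebesgue point of $DH(b)$ and a point of differentiability of $H(b)$. Let $\delta=1-\rho(J(b,x_0))$, and fix $0\le\phi\in C^\infty_c(B_1)$ with $\int\phi=1$.

Let $\vartheta>0$. By \eqref{f:r4}, for large $n$ there is $t_n$ such that $m([t_n,b]\times B_r(x_0))=\vartheta r^5$. By (ii), the vector $\int\phi(y)J(t,x_0+ry)\,dy$ varies by at most $C\vartheta$ for $t\in[t_n,b]$. We fix $\vartheta$ so small that its gauge is at most $1-\delta/2$ on this interval, for large $n$.

If $R\ge1$ and $x\in B_{Rr}(x_0)$, then $B_r(x_0)\subset B_{2Rr}(x)$. Since $1-N\cdot J\ge0$, for $t\in[t_n,b]$ and every $\xi$ we get
\[
1-N\cdot J_{2Rr}(t,x)\ge cR^{-3}\int\phi(y)\big(1-N\cdot J(t,x_0+ry)\big)\,dy\ge cR^{-3}\delta/2 .
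\]
The bound on $q_n(x_0)$ then gives $m([t_n,b]\times B_{Rr}(x_0))\le CR^9r^5$ for dyadic $R\le d/r$. Hence the continuous, strictly increasing function
\[
[t_n,b]\ni t\longmapsto t-t_n+r^{-5}\int_{[t_n,t]\times B_{d/2}(x_0)}e^{-|x-x_0|/r}\,dm
\]
is bounded uniformly in $n$. We divide it by its value at $b$, and we let $\theta_n$ be the inverse of the result. This proves \eqref{f:lip}.

The fields $H_n(1)$ converge locally uniformly to a linear field whose curl is $J(b,x_0)$. By (ii) and \eqref{f:lip}, the maps $s\mapsto H_n(s)$ are bounded and equi-Lipschitz with values in the dual of $C^1_c(B_R)$. By (P1) they are bounded in $C^{0,1/2}_\loc$. Thus $(H_n)$ is locally equicontinuous, and a subsequence of $(H_n,m_n)$ converges. Properties (i), (ii), \eqref{f:lip} and \eqref{f:energy} pass to the limit, which is therefore a local solution. Its measure gives mass at least $\vartheta$ to $[0,1]\times\overline B_1$.
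\end{proof}

Now we choose the radii. A measure of mass $o(n)$ cannot have appreciable cancellations at each of $n$ dyadic scales. At a scale without cancellations, its total variation is controlled by its local averages.

\begin{prop}\label{p:first}
Assume that Theorem~\ref{t:main} fails. Then there is a receding solution with the following property: for every monomial $\psi$ there is a locally finite signed measure $\sigma^\psi$ on $[0,1]\times\R^3$ such that
\begin{equation}\label{f:meas}
\int_{I\times\R^3}\psi L_\xi\varphi\,dm=\int_{I\times\R^3}\varphi\,d\sigma^\psi
\end{equation}
for every interval $I\subset[0,1]$ and every $\varphi\in C^\infty_c(\R^3)$.
\end{prop}

\begin{proof}
Let $(H,m)$ be given by Proposition~\ref{p:jacobi}. By assumption, there is an open set $A'\Subset A$ such that $\Theta\cap A'$ has positive measure. Let $\psi_1,\psi_2,\dots$ be the monomials, and let $\sigma^i_n$ be the measure $\sigma_{6n}$ associated with $\psi_i$, extended by zero to $(0,T)\times\R^3$. Choose integers $i_n,l_n\to\infty$ so slowly that
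\[
\eta_n:=\frac{l_n}{n}\sum_{i\le i_n}\|\sigma^i_n\|\longrightarrow0 .
\]
Let $\phi\in C^\infty_c(B_{1/2})$ be an even probability density, and let $\phi^k=2^{3k}\phi(2^k\,\cdot)$. The infinite convolution $\Gamma^k=\phi^k*\phi^{k+1}*\cdots$ is a smooth even probability density supported in $\overline B_{2^{-k}}$, and $\Gamma^k=2^{3k}\Gamma^0(2^k\,\cdot)$. With convolutions taken in space, the measures
\[
\mu^i_{n,k}=|\sigma^i_n*\Gamma^{k+l_n}|*\phi^k*\dots*\phi^{k+l_n-1}-|\sigma^i_n*\Gamma^k|
\]
are nonnegative, and have mass $\|\sigma^i_n*\Gamma^{k+l_n}\|-\|\sigma^i_n*\Gamma^k\|$. The sum of these masses over $n\le k<2n$ is at most $l_n\|\sigma^i_n\|$. So there is $k_n\in[n,2n)$ such that $\mu_n=\sum_{i\le i_n}\mu^i_{n,k_n}$ has mass at most $\eta_n$.

We set $r=r_n=2^{-k_n}$. By Fubini's theorem, along a subsequence we have, for a.e.\ $x_0$,
\begin{equation}\label{f:nocanc}
\mu_n((0,T)\times B_{Rr}(x_0))=o(r^3)\qquad\text{for every }R .
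\end{equation}
By the differentiation theorem for measures, a.e.\ $x_0\in A'$ also satisfies
\begin{equation}\label{f:omega}
\lim_{\Lambda\to\infty}\ \limsup_{\eps\to0}\ \eps^{-3}\int_{(0,T)\times B_\eps(x_0)}\omega^2\chi_{\{\omega>\Lambda\}}\,dm=0 .
\end{equation}
We fix such a point $x_0\in\Theta\cap A'$ at which Lemma~\ref{l:blow} applies. Let $(H_\infty,m_\infty)$ be the limit, and let $Q_R=(t_n,T)\times B_{Rr}(x_0)$. For fixed $R$ and $\psi=\psi_i$ we have
\begin{equation}\label{f:sizes}
m(Q_R)=O(r^5),\qquad|Y_{6n}|(Q_R)=o(r^4),\qquad\iint_{Q_R}|Z_{6n}|=O(r^6).
\end{equation}
The first bound is \eqref{f:lip}. The second follows from the first and from \eqref{f:omega}, by splitting at $\omega=\Lambda$ and using the Cauchy--Schwarz inequality. The third holds because $2^{-6n}\le r^3$.

By dominated convergence, \eqref{f:jacobi} remains valid when the integrals are restricted to $t_n<t<T$ and $\varphi$ is merely continuous in $t\in[t_n,T]$ with values in $C^2_c(A')$. Applying it to $\varphi*\Gamma^{k_n}$ with $\varphi\in C_c(Q_R)$ and $|\varphi|\le1$, we deduce from \eqref{f:sizes} that $|\sigma^i_n*\Gamma^{k_n}|(Q_R)=O(r^3)$. By \eqref{f:nocanc},
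\[
|\sigma^i_n*\Gamma^{k_n+l_n}|(Q_R)\le\big(|\sigma^i_n*\Gamma^{k_n}|+\mu_n\big)(Q_{R+1})=O(r^3).
\]
Hence the measures $r^{-3}\sigma^i_n*\Gamma^{k_n+l_n}$, restricted to $t_n<t<T$ and written in the variables $(s,y)$ of \eqref{f:resc}, are locally bounded. Let $\sigma^\psi$ be a weak$^*$ limit point.

For $\varphi\in C^\infty_c([0,1]\times\R^3)$, \eqref{f:jacobi} and \eqref{f:sizes} show that the integral of $\varphi$ with respect to the $n$-th of these measures is $\int\psi L_\xi(\varphi*\Gamma^{l_n})\,dm_n+o(1)$. Thus $\int\varphi\,d\sigma^\psi=\int\psi L_\xi\varphi\,dm_\infty$, which implies \eqref{f:meas}.
\end{proof}

A second blow-up makes all the measures $\sigma^\psi$ proportional to each other.

\begin{dhef}
A receding solution is \emph{split} if there are functions $w(s)\colon\R^3\to[0,1]$, nonincreasing in $s\in[0,1]$, and a finite signed measure $\kappa$ on $\partial\Delta$ such that, for every $s$,
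\begin{gather}
\rho(J(s))\le1-\delta(1-w(s))\quad\text{a.e.\ in }\R^3,\label{f:S1}\\
\int_{[s,1]\times\R^3}\psi L_\xi\varphi\,dm=\int\psi\,d\kappa\int w(s)\varphi\,dx\qquad\forall\psi\in C(\partial\Delta),\ \varphi\in C^\infty_c(\R^3).\label{f:S2}
\end{gather}
\end{dhef}

Since $m\neq0$, \eqref{f:S1} implies that $w(0)$ does not vanish identically.

\begin{prop}\label{p:second}
If Theorem~\ref{t:main} fails, there is a split solution.
\end{prop}

\begin{proof}
Let $(H,m)$ be given by Proposition~\ref{p:first}, and let
\[
\tau(x)=\sup\{s\colon H(s,x)\ne H(1,x)\},\qquad\sup\emptyset=0 .
\]
The set $\Theta=\{\tau>0\}$ is open and nonempty. By (P2), for every $s$,
\begin{equation}\label{f:frozen}
J(s)=J_*\quad\text{a.e.\ in }\{\tau\le s\}.
\end{equation}
Let $\mathcal L_\tau$ be the image of the Lebesgue measure under $x\mapsto(\tau(x),x)$. Decompose $\sigma^\psi=c^\psi(x)\mathcal L_\tau+\tilde\sigma^\psi$, with $c^\psi\in L^1_\loc$ and $\tilde\sigma^\psi\perp\mathcal L_\tau$. We claim that, for a.e.\ $x_0$,
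\begin{equation}\label{f:fibre}
\inf_I\ \limsup_{r\to0}\ r^{-3}|\tilde\sigma^\psi|(I\times B_r(x_0))=0,
\end{equation}
where $I$ ranges over the intervals that are neighborhoods of $\tau(x_0)$ in $[0,1]$. Indeed, $|\tilde\sigma^\psi|$ is the sum of a measure $\int\mu_x\,dx$, with $\mu_x$ a finite measure in time, and of a measure whose space marginal is singular. For a.e.\ $x_0$ and every $I$ with rational endpoints, the upper limit equals $|B_1|\mu_{x_0}(I)$. Moreover $\mu_x(\{\tau(x)\})=0$ a.e., because $\tilde\sigma^\psi\perp\mathcal L_\tau$. This proves the claim.

Fix $r_n\to0$. Choose $x_0\in\Theta$ at which Lemma~\ref{l:blow} applies and $\tau$ is approximately continuous. We also require that, for every monomial $\psi$, \eqref{f:fibre} holds and $x_0$ is a Lebesgue point of $c^\psi$. Let $(H_\infty,m_\infty)$ be the limit, and set
\[
w_n(s,y)=\chi_{\{\tau>\theta_n(s)\}}(x_0+r_ny).
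\]
By Helly's theorem we may assume that $w_n(s)\to w(s)$ weakly$^*$ in $L^\infty$ for every $s$. By \eqref{f:frozen}, the pair $(J_n,w_n)$ satisfies \eqref{f:S1}. By the convexity of $\rho$, so does $(J_\infty,w)$.

Fix $s$, and let $I=[\alpha,\beta]$ be a neighborhood of $\tau(x_0)$ in $[0,1]$. By \eqref{f:r4} and \eqref{f:lip}, $t_n>\alpha$ for large $n$. Define $s_n$ by $\theta_n(s_n)=\max\{\theta_n(s),\beta\}$. The set $\{\tau\le\beta\}$ has density one at $x_0$. So, if $s_*$ is a limit point of $(s_n)$, \eqref{f:frozen} gives $J_\infty(s')=J_*$ for all $s'>s_*$, and $m_\infty$ vanishes on $[s_*,1]\times\R^3$. Consequently $m_n([s_n,1]\times B_R)\to0$ for every $R$. By \eqref{f:meas},
\[
\int_{[s,1]\times\R^3}\psi L_\xi\varphi\,dm_n=r_n^{-3}\int_{(\theta_n(s),\beta]\times\R^3}\varphi\Big(\frac{x-x_0}{r_n}\Big)\,d\sigma^\psi+o(1),
\]
where the time interval on the right may be empty. The contribution of $c^\psi\mathcal L_\tau$ tends to $c^\psi(x_0)\int w(s)\varphi$. By \eqref{f:fibre}, that of $\tilde\sigma^\psi$ is arbitrarily small when $I$ is small. Hence
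\[
\int_{[s,1]\times\R^3}\psi L_\xi\varphi\,dm_\infty=c^\psi(x_0)\int w(s)\varphi\,dx .
\]
Since $w(0)\not\equiv0$, this identity shows that $\psi\mapsto c^\psi(x_0)$ extends to a bounded linear functional on $C(\partial\Delta)$. This is the required measure $\kappa$.
\end{proof}

\section{The obstacle problem}\label{s:rigid}

The aim of this section is to show that split solutions do not exist.

Given a split solution, choose a finite measure $\pi\ge0$ on $\partial\Delta$ with respect to which both $\kappa$ and the $\xi$-marginal of $m$ are absolutely continuous. We write $\kappa=\kappa(\xi)\pi$ and $m=\int m^\xi\,d\pi(\xi)$, where $m^\xi$ is a Radon measure on $[0,1]\times\R^3$. By \eqref{f:S2} and (iii), there is a sequence $\eps_i\to0$ such that, for $\pi$-a.e.\ $\xi$,
\begin{gather}
L_\xi\big(m^\xi([s,1]\times\cdot\,)\big)=\kappa(\xi)w(s)\qquad\text{for every rational }s,\label{f:D1}\\
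\int_{[0,1]\times B_R}(1-N(\xi)\cdot J_{\eps_i})\,dm^\xi\to0\qquad\text{for every }R.\label{f:D2}
\end{gather}
We call $\xi$ an \emph{active phase} if it satisfies \eqref{f:D1} and \eqref{f:D2}, $\xi\in\spt\kappa^+$ and $\kappa(\xi)>0$. By \eqref{f:S1} and \eqref{f:conv},
\begin{equation}\label{f:gap}
1-N\cdot J_\eps(s',x)\ge\delta\,(1-w(s))_\eps(x)\qquad\text{for all }x\text{ and all }s'\ge s .
\end{equation}

\begin{lemma}\label{l:obst}
For a split solution the following hold.
\begin{itemize}
\item[(a)] The set $\Xi$ of active phases has $\pi(\Xi)>0$. The map $s\mapsto w(s)$ is continuous in $L^1_\loc$, and there is a Borel function $\tau\colon\R^3\to[0,1]$ such that $w(s)=\chi_{\{\tau>s\}}$ a.e., for every $s$.
\item[(b)] For $\xi\in\Xi$ there is a measure $\nu^\xi\le m^\xi$ such that, for rational $s$, the measure $M^\xi(s)=\nu^\xi([s,1]\times\cdot\,)$ is a function. On a.e.\ plane orthogonal to $N(\xi)$ it is of class $C^1$ and satisfies
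\[
L_\xi M^\xi(s)=\kappa(\xi)w(s),\qquad w(s)=\chi_{\{M^\xi(s)>0\}}\quad\text{a.e.}
\]
\item[(c)] For rational $s$, $\ H(s)-H(1)=\curl\int_\Xi M^\xi(s)N(\xi)\,d\pi(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi\in\Xi$, and choose coordinates with $N(\xi)$ parallel to $e_3$. Let $\nu^\xi=\int\nu_z\,dz$ be the part of $m^\xi$ whose $x_3$-marginal is absolutely continuous, where $\nu_z$ is a measure on $[0,1]\times\{x_3=z\}$. The operator $L_\xi$ commutes with multiplication by functions of $x_3$. Hence \eqref{f:D1} shows that $(m^\xi-\nu^\xi)([s,1]\times\cdot\,)$ is annihilated by $L_\xi$. It also shows that, for a.e.\ $z$, the measure $\nu_z([s,1]\times\cdot\,)$ solves $L_\xi M=\kappa(\xi)w(s)$ in the plane $x_3=z$, and so belongs to $W^{2,q}_\loc(\R^2)$ for every $q<\infty$.

By \eqref{f:D2}, \eqref{f:gap} and Fatou's lemma, $(1-w(s))M^\xi(s)=0$ a.e. By (P2), applied twice in each plane, $w(s)=0$ a.e.\ in $\{M^\xi(s)=0\}$. This proves (b).

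By (P3), neither the measures $m^\xi-\nu^\xi$ nor the phases with $\kappa(\xi)\le0$ contribute to Faraday's law (ii). This gives (c). Since $H$ is not constant in time, $\pi(\Xi)>0$. In particular $\kappa\ne0$, so $w$ is weakly continuous by \eqref{f:S2}. Being monotone, it is continuous in $L^1_\loc$. Then (a) holds with $\tau(x)=\sup\{s\in\mathbb Q\cap[0,1]\colon w(s,x)=1\}$.
\end{proof}

\begin{lemma}\label{l:third}
If a split solution exists, then there is one with the following property. For every $\xi\in\spt\kappa^+$ there is a unit vector $n(\xi)\perp N(\xi)$ such that, for every $s$,
\begin{equation}\label{f:mono}
w(s,\cdot+y)\ge w(s)\quad\text{a.e.},\qquad\text{whenever }y\perp N(\xi),\ y\cdot n(\xi)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Start from any split solution. Let $\Xi_0$ be a countable set of active phases which is dense in $\spt\kappa^+$, and let $\xi\in\Xi_0$. Consider the plane through a point $x$ orthogonal to $N(\xi)$. For a.e.\ $x$, the zero sets of $M^\xi(s)$ in this plane, for rational $s<\tau(x)$, are nested, convex by Theorem~\ref{t:caf}, and do not contain $x$. We separate $x$ from their union. This gives an open half-plane $\Sigma_\xi(x)\subset N(\xi)^\perp$, with $0$ on its boundary, such that $\tau(x+y)\ge\tau(x)$ for a.e.\ $y\in\Sigma_\xi(x)$.

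Fix a frame in each plane $N(\xi)^\perp$. For every open angular sector $\Sigma\subset N(\xi)^\perp$ with vertex $0$ and rational angles, consider the Borel set
\[
G_{\xi,\Sigma}=\{x\colon\tau(x+y)\ge\tau(x)\text{ for a.e.\ }y\in\Sigma\}.
\]
Choose a point $x_0$ at which Lemma~\ref{l:blow} applies, at which $\Sigma_\xi(x_0)$ exists for every $\xi\in\Xi_0$, and which is a density point of each of the countably many sets $G_{\xi,\Sigma}$ containing it. As before, we may assume that $w_n(s,y)=w(\theta_n(s),x_0+r_ny)$ converges weakly$^*$ to some $w_\infty(s)$ for every $s$. Conditions \eqref{f:S1} and \eqref{f:S2} are invariant under \eqref{f:resc} and pass to the limit. So the limit is split, with the same $\kappa$.

If $\Sigma\subset\Sigma_\xi(x_0)$, then $G_{\xi,\Sigma}$ has density one at $x_0$. For nonnegative $\varphi_1\in C_c(\R^3)$ and $\varphi_2\in C_c(\Sigma)$ we therefore have
\[
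\liminf_{n\to\infty}\int_\Sigma\int_{\R^3}\varphi_1(x)\varphi_2(y)\big(w_n(s,x+y)-w_n(s,x)\big)\,dx\,dy\ge0 .
\]
By the continuity of translations in $L^1_\loc$, $w_\infty$ satisfies \eqref{f:mono} for $\xi\in\Xi_0$. Taking limits of half-planes, we get it for every $\xi\in\spt\kappa^+$.
\end{proof}

For such a solution the obstacle problems can be solved explicitly.

\begin{lemma}\label{l:expl}
Let a split solution satisfy \eqref{f:mono}. Then, for every active phase $\xi$ and every rational $s>0$,
\begin{equation}\label{f:expl}
M^\xi(s,x)=\frac{\kappa(\xi)}{|N(\xi)|^2}\int_0^\infty\lambda\,w(s,x-\lambda n(\xi))\,d\lambda\qquad\text{for a.e.\ }x .
\end{equation}
\end{lemma}

\begin{proof}
Choose coordinates with $n(\xi)=e_1$ and $N(\xi)=|N|e_3$. By \eqref{f:mono}, on a.e.\ plane $x_3=z$ and for every rational $s$ we have $w(s)=\chi_{\{x_1>a(s,z)\}}$, with $a(s,z)\in[-\infty,+\infty]$ nondecreasing in $s$. If $a(s,z)>-\infty$, then on this plane
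\[
M^\xi(s)=\frac{\kappa(\xi)}{2|N|^2}\big((x_1-a(s,z))^+\big)^2,
\]
because the difference is harmonic and vanishes on a half-plane. This is \eqref{f:expl}. It remains to prove that
\[
s_0(z):=\sup\{s\in\mathbb Q\cap[0,1]\colon a(s,z)=-\infty\},\qquad\sup\emptyset=0,
\]
vanishes for a.e.\ $z$.

Since $M^\xi(s)\le M^\xi(0)$, the numbers $a(s,z)$ with $s>s_0(z)$ are bounded below by some $a_0(z)\in\R$. Suppose that $s_0(z)>0$. On the half-plane $\{x_1<a_0(z)\}$ we have $\tau=s_0(z)$ a.e., and $\nu_z((s_0,1]\times\cdot\,)$ vanishes there. On the other hand, $\nu_z([s_0,1]\times\cdot\,)$ solves $L_\xi M=\kappa(\xi)$ in the whole plane, so it is positive a.e. Hence $\nu_z$ has, on the time slice $s=s_0(z)$, a density which is positive a.e.\ in that half-plane.

If this happens for a set of $z$ of positive measure, there are a bounded set $Q\subset\R^3$ with $|Q|>0$ and a constant $c>0$ such that $\nu^\xi$ dominates the image of $c\chi_Q\,dx$ under $x\mapsto(\tau(x),x)$. Then \eqref{f:D2} and \eqref{f:gap} give
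\[
\frac1{|B_{\eps_i}|}\,\big|\{(x,x')\in Q\times Q\colon|x-x'|<\eps_i,\ \tau(x')\le\tau(x)\}\big|\longrightarrow0 .
\]
Exchanging $x$ and $x'$, we see that the same holds without the condition on $\tau$. But that limit is $|Q|$, a contradiction.
\end{proof}

\begin{prop}\label{p:liou}
There are no split solutions.
\end{prop}

\begin{proof}
By Lemma~\ref{l:third}, it is enough to rule out a split solution satisfying \eqref{f:mono}. Set $u(s)=H(s)-H(1)$, so that $\curl u=J-J_*$.

\emph{Step 1: for a.e.\ $x$ we have $u(s,x)=0$ for all $s\ge\tau(x)$.} Fix $s$. By Proposition~\ref{p:excess}, \eqref{f:gap} and Fubini's theorem,
\[
\int_{B_R\cap\{\tau\le s\}}m([s,1]\times B_\eps(x))\,dx\le C_R\,\eps^5 .
\]
By (ii), a smooth mollification of $u(s)$ at scale $\eps$ is bounded at $x$ by $C\eps^{-4}m([s,1]\times B_\eps(x))$. So $u(s)=0$ a.e.\ in $\{\tau\le s\}$. We conclude by taking $s$ rational and using the continuity of $u$.

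\emph{Step 2: reduction to two variables.} Fix an active phase $\xi$. Choose positively oriented orthonormal coordinates with $n(\xi)=e_1$ and $N(\xi)=|N|e_3$. By \eqref{f:mono}, $w$ does not depend on $x_2$. By \eqref{f:expl}, applied to all active phases, and by Lemma~\ref{l:obst}(c), neither does $u$. Hence $h=u\cdot e_2$ is Lipschitz continuous in space, with
\[
Dh\cdot y=(J-J_*)\cdot(y\times e_2)\le\Phi(y):=\max_{z\in\Delta}\,(z-J_*)\cdot(y\times e_2).
\]
For $y=e_1$ we have $y\times e_2=e_3$, and the maximum is attained only at $z=\xi$. Thus $\Phi$ is differentiable at $e_1$, with differential
\[
\ell(y)=(\xi-J_*)\cdot(y\times e_2),\qquad\ell(e_1)=\Phi(e_1)>0 .
\]
Moreover,
\begin{equation}\label{f:slope}
1-N\cdot J=|N|\big(\ell(e_1)-\partial_1h\big).
\end{equation}

\emph{Step 3: rays of maximal slope.} For $s>0$ the set $\{\tau=s\}$ is negligible, because $w$ is continuous. So \eqref{f:expl} says that, on $(0,1]\times\R^3$, the measure $\nu^\xi$ is a positive multiple of the image of $\chi_{\{\tau>0\}}(x)\,\lambda\,d\lambda\,dx$ under the map $(\lambda,x)\mapsto(\tau(x),x+\lambda e_1)$. Since $1-N\cdot J_\eps$ is nonnegative and bounded, \eqref{f:D2} implies
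\[
\int_{B_R\cap\{\tau>0\}}\int_0^R\big(1-N\cdot J_{\eps_i}(\tau(x),x+\lambda e_1)\big)\,d\lambda\,dx\to0
\]
for every $R$. By \eqref{f:slope} and the continuity of $h$, for a.e.\ $x$ with $\tau(x)>0$ and all large integers $R$ we obtain
\[
h(\tau(x),x+Re_1)=h(\tau(x),x)+R\,\ell(e_1)=R\,\ell(e_1),
\]
where we used Step 1. For any $x'\in\R^3$ it follows that
\[
h(\tau(x),x')\ge R\,\ell(e_1)-\Phi(Re_1+x-x').
\]
Letting $R\to\infty$, we get
\begin{equation}\label{f:buse}
h(\tau(x),x')\ge\ell(x'-x)\qquad\forall x'\in\R^3 .
\end{equation}

\emph{Step 4: the front is flat.} Let $X$ be the set of full measure consisting of the points that satisfy Step 1 and, if $\tau(x)>0$, also \eqref{f:buse}. Fix $x\in X$ with $s=\tau(x)>0$, and let $x'\in X$. If $\ell(x')>\ell(x)$, then $h(s,x')>0$, so that $\tau(x')>s$. If $\ell(x')<\ell(x)$, then either $\tau(x')=0$ or, exchanging the roles of the two points, $\tau(x')<s$.

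Hence $\{\tau>s\}$ coincides a.e.\ with the half-space $\{\ell>\ell(x)\}$, and $h(s)$ vanishes on the boundary of this half-space. As $\partial_1h\le\ell(e_1)$, equality holds in \eqref{f:buse} throughout the half-space. By \eqref{f:slope} and \eqref{f:conv} we have proved that, for a.e.\ $x$ with $\tau(x)>0$,
\begin{equation}\label{f:single}
\{\tau>\tau(x)\}\text{ is a half-space, and }J(\tau(x))=\xi\text{ a.e.\ in it.}
\end{equation}

\emph{Step 5: the sign.} The set $\{\tau>0\}$ has positive measure, and \eqref{f:single} holds for every active phase. So there is only one active phase $\xi$, and $\pi(\{\xi\})>0$. By Lemma~\ref{l:obst} and \eqref{f:cc},
\[
N(\xi)\cdot(J(s)-J_*)=-\pi(\{\xi\})\,L_\xi M^\xi(s)=-\pi(\{\xi\})\,\kappa(\xi)\,w(s)\le0
\]
for rational $s$. By weak continuity, $N(\xi)\cdot(J(s)-J_*)\le0$ a.e.\ for every $s$. This contradicts \eqref{f:single}, because $N(\xi)\cdot(\xi-J_*)\ge\delta>0$.
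\end{proof}

Theorem~\ref{t:main} now follows from Propositions~\ref{p:second} and~\ref{p:liou}.

\section{Further remarks}\label{s:rem}

\noindent\textit{Growth of the critical region.}
Theorem~\ref{t:main} can be applied starting from any time $s<t$. It shows that $\{J(s)\in\partial\Delta\}\subset\{J(t)\in\partial\Delta\}$ up to a null set, even if the applied field is reversed or rotated. For a sample with $H(0)=0$ in $A$, the region carrying current agrees a.e.\ with the open set $P(t)$, and the magnetic field vanishes in the core $A\setminus P(t)$.

\smallskip
\noindent\textit{Hysteresis.}
A sample which has been penetrated can never be brought back to the virgin state by an applied field satisfying \eqref{f:data}. Indeed, if $J(t)\in\inte\Delta$ a.e.\ in $A$, then the open set $P(t)$ is negligible, hence empty.

\smallskip
\noindent\textit{Strong convergence of the currents.}
Let $V_n\to H(t)$ in $L^2(A)$, and assume that $J_n=\curl V_n$ satisfies $(\rho(J_n)-1)^+\to0$ in $L^2(A)$. Then $J_n\to J(t)$ strongly in $L^2(P(t))$. Indeed, the fields $\tilde J_n=J_n/\max\{1,\rho(J_n)\}$ take values in $\Delta$, satisfy $J_n-\tilde J_n\to0$ in $L^2$, and converge weakly to $J(t)$. By Theorem~\ref{t:main} and \eqref{f:conv},
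\[
c\int_{P(t)}|\tilde J_n-J(t)|^2\le\int_{P(t)}N(J(t))\cdot(J(t)-\tilde J_n)\longrightarrow0 .
\]
Thus, for the time discretization of \cite{BLa,CM} and for power law approximations with bounded energy, convergence of the magnetic fields implies strong convergence of the currents in the penetrated region.

\smallskip
\noindent\textit{On the assumptions.}
The smoothness and the uniform convexity of $\Delta$ are used in Sections~\ref{s:local}, \ref{s:diss} and~\ref{s:rigid}. We do not treat sets $\Delta$ with edges or flat faces, critical currents depending on the magnetic field, or currents fed through contacts. We make no claim about the regularity of $\partial P(t)$.

\begin{thebibliography}{99}

\bibitem{BLa}
A.~Bad\'\i a and C.~L\'opez, \emph{Vector magnetic hysteresis of hard superconductors}, Phys.\ Rev.~B \textbf{65} (2002), 104514.

\bibitem{BLb}
A.~Bad\'\i a and C.~L\'opez, \emph{The critical state in type-II superconductors with cross-flow effects}, J.\ Low Temp.\ Phys. \textbf{130} (2003), 129--153.

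\bibitem{BaPr}
J.W.~Barrett and L.~Prigozhin, \emph{Bean's critical-state model as the $p\to\infty$ limit of an evolutionary $p$-Laplacian equation}, Nonlinear Anal. \textbf{42} (2000), 977--993.

\bibitem{Bean}
C.P.~Bean, \emph{Magnetization of hard superconductors}, Phys.\ Rev.\ Letters \textbf{8} (1962), 250--253.

\bibitem{Bos}
A.~Bossavit, \emph{Numerical modelling of superconductors in three dimensions: a model and a finite element method}, IEEE Trans.\ Magn. \textbf{30} (1994), 3363--3366.

\bibitem{BI}
E.H.~Brandt and M.~Indenbom, \emph{Type-II-superconductor strip with current in a perpendicular magnetic field}, Phys.\ Rev.~B \textbf{48} (1993), 12893--12906.

\bibitem{Bre}
H.~Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, Amsterdam, 1973.

\bibitem{Caf}
L.A.~Caffarelli, \emph{The obstacle problem revisited}, J.\ Fourier Anal.\ Appl. \textbf{4} (1998), 383--402.

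\bibitem{CM}
G.~Crasta and A.~Malusa, \emph{A variational approach to the macroscopic electrodynamics of anisotropic hard superconductors}, arXiv:math/0612597, 2006.

\bibitem{DOW}
C.~De Lellis, F.~Otto, and M.~Westdickenberg, \emph{Structure of entropy solutions for multi-dimensional scalar conservation laws}, Arch.\ Ration.\ Mech.\ Anal. \textbf{170} (2003), 137--184.

\bibitem{DEP}
L.~De Pascale, L.C.~Evans, and A.~Pratelli, \emph{Integral estimates for transport densities}, Bull.\ London Math.\ Soc. \textbf{36} (2004), 383--395.

\bibitem{GZ}
I.G.~G\"otz and B.B.~Zaltzman, \emph{Nonincrease of mushy region in a nonhomogeneous Stefan problem}, Quart.\ Appl.\ Math. \textbf{49} (1991), 741--746.

\bibitem{PK}
E.~Pardo and M.~Kapolka, \emph{3D magnetization currents, magnetization loop, and saturation field in superconducting rectangular prisms}, Supercond.\ Sci.\ Technol. \textbf{30} (2017), arXiv:1703.05529.

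\bibitem{PSU}
A.~Petrosyan, H.~Shahgholian, and N.~Uraltseva, Regularity of free boundaries in obstacle-type problems, Graduate Studies in Mathematics, vol.~136, Amer.\ Math.\ Soc., Providence, RI, 2012.

\bibitem{Pri}
L.~Prigozhin, \emph{On the Bean critical-state model in superconductivity}, European J.\ Appl.\ Math. \textbf{7} (1996), 237--247.

\bibitem{RS}
J.F.~Rodrigues and L.~Santos, \emph{Variational and quasi-variational inequalities with gradient type constraints}, arXiv:1809.02059, 2018.

\bibitem{San}
F.~Santambrogio, \emph{Regularity via duality in calculus of variations and degenerate elliptic PDEs}, J.\ Math.\ Anal.\ Appl. \textbf{457} (2018), 1649--1674.

\bibitem{YLZ}
H.-M.~Yin, B.Q.~Li, and J.~Zou, \emph{A degenerate evolution system modeling Bean's critical-state type-II superconductors}, Discrete Contin.\ Dynam.\ Systems \textbf{8} (2002), 781--794.

\end{thebibliography}

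\end{document}
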